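\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\numberwithin{equation}{section}

{\theoremstyle{definition}\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{letterthm}{Theorem}
\renewcommand{\theletterthm}{\Alph{letterthm}}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\eps}{\varepsilon}
\newcommand{\ot}{\otimes}
\newcommand{\ovt}{\mathbin{\overline{\otimes}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Ad}{\operatorname{Ad}}
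\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\emb}{\hookrightarrow}
\newcommand{\semb}{\hookrightarrow_{\mathrm{s}}}
\newcommand{\subg}{\leqslant}
\newcommand{\Mtil}{\widetilde{M}}

\begin{document}

\begin{center}
{\LARGE\bf A short proof of embedding rigidity for\\[0.6ex] left-right Bernoulli crossed products}

\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}\noindent
Popa and Vaes proved that a left-right Bernoulli crossed product of a free group embeds into an amplification of another one exactly when there is a trace preserving embedding between their amenable base algebras. We give a short proof, in which the only rigidity theorem taken from the literature is Ozawa's relative solidity. Heights, comultiplications and relative strong solidity are not used. Instead, the group homomorphism underlying an embedding is read off from an identity between three commuting projections. The same argument gives the general, equivariant form of the theorem.
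\end{abstract}

\section{Introduction}

To show that one II$_1$ factor does not embed into another, one needs information that survives the passage to an arbitrary subfactor. The classical examples are amenability, the Haagerup property \cite{CJ83}, the Cowling--Haagerup constant \cite{CH88} and solidity \cite{Oza03}. For Bernoulli crossed products, Popa's deformation/rigidity theory \cite{Pop03,Pop06} yields much finer information, which Ioana used in \cite{Ioa10} to describe self-embeddings. In \cite{PV21}, Popa and Vaes determined exactly when one \emph{left-right} Bernoulli crossed product embeds into an amplification of another, and thereby obtained one-parameter chains and anti-chains of II$_1$ factors. The purpose of this paper is to give a short proof of their result.

All groups in this paper are countable and all embeddings are unital and normal. The notation $N \emb M$ means that an embedding of $N$ into $M$ exists, and $N \semb M$ means that $N \emb M^t$ for some $t > 0$. Given a trace preserving action $\al$ of a group $\Gamma$ on $(A_0,\tau)$, let $\pi_i : A_0 \to A_0^\Gamma$, $i \in \Gamma$, be the coordinate embeddings into the infinite tensor product and put
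\begin{equation}\label{eq.factor}
M(\Gamma,\al) = A_0^\Gamma \rtimes (\Gamma \times \Gamma) \; , \quad\text{where}\quad (s,s') \cdot \pi_i(a) = \pi_{s i s'^{-1}}(\al_s(a)) \; .
\end{equation}
When $\Gamma = \F_n$ and $\al$ is trivial, we write $M(n,A_0,\tau)$. The following is \cite[Theorem A]{PV21}.

\begin{letterthm}[Popa--Vaes]\label{thm.A}
Let $2 \leq n_0,n_1 \leq +\infty$ and let $(A_0,\tau_0)$, $(A_1,\tau_1)$ be amenable tracial von Neumann algebras different from $\C 1$. The following are equivalent.
\begin{enumerate}
\item $M(n_0,A_0,\tau_0) \semb M(n_1,A_1,\tau_1)$.
\item $M(n_0,A_0,\tau_0) \emb M(n_1,A_1,\tau_1)$.
\item There is a trace preserving embedding of $(A_0,\tau_0)$ into $(A_1,\tau_1)$.
\end{enumerate}
\end{letterthm}

We also prove the general form \cite[Theorem 3.2]{PV21}, under slightly weaker hypotheses. Ozawa's class ($\cS$) consists of the bi-exact groups \cite[Chapter 15]{BO08} and contains the free groups.

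\begin{letterthm}\label{thm.B}
Let $\Lambda$ be a nonamenable icc group. Let $\Gamma$ be a nonamenable group in class $(\cS)$ whose nontrivial elements have amenable centralizers. Let $\al$ and $\be$ be trace preserving actions of $\Gamma$ on $(A_0,\tau)$ and of $\Lambda$ on $(B_0,\tau)$, with $A_0$ amenable and $B_0 \neq \C 1$. Assume that $\Ker \be$ is nonamenable, or that $\Ker \be \neq \{e\}$ and $\Gamma$ is weakly amenable.

Call a finite index subgroup $\Lambda_1 \subg \Lambda$ \emph{admissible} if there are an injective homomorphism $\delta : \Lambda \to \Gamma$ and a trace preserving embedding $\psi : B_0 \to A_0$ with $\psi \circ \be_g = \al_{\delta(g)} \circ \psi$ for all $g \in \Lambda_1$. For every $t > 0$, we have $M(\Lambda,\be) \emb M(\Gamma,\al)^t$ if and only if $t$ is a finite sum of indices of admissible subgroups.
\end{letterthm}

Write $A = A_0^\Gamma$, $B = B_0^\Lambda$ and let $\theta : M(\Lambda,\be) \to M(\Gamma,\al)^t$ be an embedding. The proof in \cite{PV21} has five stages.
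\begin{enumerate}
\item[(i)] By \cite[Lemma 5.3]{KV15} and \cite[Theorem 7]{OP03}, one may assume that $\theta$ maps $L(\Lambda \times \Lambda)$ into $L(\Gamma \times \Gamma)^t$ as a direct sum of tensor products of embeddings.
\item[(ii)] By the relative strong solidity theorem of \cite{PV12}, the algebra $\theta(B)$ intertwines into $A$.
\item[(iii)] By \cite[Lemma 5.10]{KV15}, the image of $\Lambda \times \Lambda$ then has positive height.
\item[(iv)] Positive height forces $\theta$ to be group-like on a finite index subgroup \cite[Theorem 2.3]{PV21}. This combines $\omega$-solidity, weak compactness \cite{OP07,CS11} and the comultiplication method of \cite{IPV10}.
\item[(v)] Computations of relative commutants produce $\delta$ and $\psi$.
\end{enumerate}
The classification was later extended to cocycle twists and to embeddings into tensor products in \cite{DV24}.

We keep the first and last stages and replace (ii), (iii) and (iv) by two elementary observations. The first is that one never has to locate $\theta(B)$. The single algebra $\pi_e(B_0)$ commutes with the diagonal copy of $\Ker \be$, and this already forces $\theta$ to intertwine that group into the diagonal of $\Gamma \times \Gamma$. The second is that a tensor product of two embeddings that intertwines into the diagonal is automatically group-like. Indeed, the intertwining is encoded by a canonical projection $p$ on a tensor square $H \ot H$. Any two of the three partial diagonals of $\Gamma^3$ have the same intersection, so that
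$$p_{12} \, p_{13} = p_{12} \, p_{23} = p_{13} \, p_{23} \; .$$
Hence the slices of $p$ commute. They are also compact, and their joint eigenspaces are indexed by $\Gamma$ and permuted by $\Lambda$. This gives $\delta$ at once on all of $\Lambda$, without any induction from finite index subgroups.

The second observation is proved in Section \ref{sec.diagonal}. The projections used there, and their behavior under intersection of subgroups, come from Houdayer, Popa and Vaes \cite[Section 4]{HPV10}. Chifan, Flood and Suzuki \cite[Section 2.2]{CFS26} use them without a regularity assumption. The truncation in our Lemma \ref{lem.projections}, and the idea of bounding a trace by means of orthogonal translates, both appear in their paper, on the way to a height estimate. A passage to three tensor factors also occurs in the proof of \cite[Theorem 3.1]{IPV10}.

Section \ref{sec.commuting} proves stage (i), so that nothing specific to Bernoulli actions has to be quoted. We claim no novelty for it: it is Popa's spectral gap and malleability argument \cite{Pop03,Pop06}, along the lines of \cite{Ioa06,IPV10,BV12}, followed by the factorization argument of \cite{OP03}. Section \ref{sec.proof} contains the first observation and the final computations, which adapt ideas from \cite[Lemma 3.6 and Proposition 3.7]{PV21}.

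Besides basic von Neumann algebra theory, we use Popa's intertwining theorem and Ozawa's relative solidity theorem, both stated in Section \ref{sec.commuting}. Strong solidity is quoted once, only to show that the second alternative on $\Ker \be$ in Theorem \ref{thm.B} reduces to the first. It plays no role in Theorem \ref{thm.A}.

\section{Tensor products of embeddings of group von Neumann algebras}\label{sec.diagonal}

By a \emph{$G$-module} we mean a unitary representation of a group $G$ on a separable Hilbert space $K$ that is contained in a multiple of the regular representation. We write $s \cdot x = s x s^{-1}$ for $s \in G$ and $x \in B(K)$, and we denote the commutant of $G$ by $B(K)^G$. There is a positive $\chi \in B(K)$ with $\sum_{s \in G} s \cdot \chi = 1$. For any such $\chi$, the canonical trace on $B(K)^G$ is $\Tr_G(x) = \Tr(\chi^{1/2} x \chi^{1/2})$, and $\dim_G K = \Tr_G(1)$. If $\Sigma \subg G$, summing $s^{-1} \cdot \chi$ over representatives of $G/\Sigma$ gives such an operator for $\Sigma$. Therefore,
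\begin{equation}\label{eq.trace}
\Tr_\Sigma(x) = \Tr_G \Bigl( \sum_{s \in G/\Sigma} s \cdot x \Bigr) \quad\text{for all positive $x \in B(K)^\Sigma$,}
\end{equation}
where the sum is taken in the extended positive cone.

\begin{remark}\label{rem.mean}
If $G$ is nonamenable and $K$ is a $G$-module, an injective von Neumann algebra $\cN \subseteq B(K)$ that contains $G$ has no $G$-invariant state. Indeed, composing such a state with a conditional expectation onto $\cN$ and with the map $\ell^\infty(G) \to B(K) : \varphi \mapsto \sum_s \varphi(s) \, s \cdot \chi$ would give an invariant mean.
\end{remark}

A \emph{$(\Lambda,G)$-module} is a representation of $\Lambda \times G$ that is both a $\Lambda$-module and a $G$-module, with $\dim_G$ finite. This is the same thing as a normal unital $*$-homomorphism $L(\Lambda) \to q(M_n(\C) \ot L(G))q$, where $q$ is a projection. The target algebra is $B(K)^G$ for $K = q(\C^n \ot \ell^2(G))$, on which $G$ acts by right translation. The tensor product of a $(\Lambda,G)$-module and a $(\Lambda,G')$-module is a $(\Lambda,G \times G')$-module, with $\Lambda$ acting diagonally.

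For the rest of this section, fix a group $\Lambda$ with a nonamenable normal subgroup $\Lambda_0$. The word \emph{invariant} refers to conjugation by $\Lambda_0$. For Theorem \ref{thm.A}, the case $\Lambda_0 = \Lambda$ suffices.

\begin{definition}
Given a $(\Lambda,G)$-module $K$ and $\Sigma \subg G$, we denote by $p(\Sigma)$ the supremum of the upward directed set of invariant projections $x \in B(K)^\Sigma$ with $\Tr_\Sigma(x) < \infty$.
\end{definition}

Taking spectral projections, we see that every invariant, positive, $\Tr_\Sigma$-integrable operator is supported under $p(\Sigma)$. So $p(\Sigma)$ is also \emph{the smallest projection in $B(K)^\Sigma$ on which all invariant normal states of $B(K)^\Sigma$ take the value $1$}. It is immediate from the definition that $s \cdot p(\Sigma) = p(s \Sigma s^{-1})$ for $s \in G$, and that $p(\Sigma)$ commutes with $\Lambda$ and with $B(K)^{\Lambda \times G}$. Its restriction to a submodule is the corresponding projection for that submodule.

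When $G = \Gamma \times \Gamma$, we let $G$ act on $\Gamma$ by $(s,s') \cdot i = s i s'^{-1}$ and we write $G_i$ for the stabilizer of $i \in \Gamma$. Thus $G_e$ is the diagonal and $G_i = (i,e) G_e (i,e)^{-1}$. We put
$$z = \bigvee_{i \in \Gamma} p(G_i) \in B(K)^{\Lambda \times G} \; .$$
The following result takes the place of the height theorem.

\begin{theorem}\label{thm.diagonal}
Let $\Gamma$ be a group whose nontrivial elements have amenable centralizers. Let $H_1$, $H_2$ be nonzero $(\Lambda,\Gamma)$-modules such that $z = 1$ on $H_1 \ot H_2$. Then there are a homomorphism $\delta : \Lambda \to \Gamma$, finite dimensional unitary representations $\gamma_j : \Lambda \to \mathcal{U}(V_j)$ and isomorphisms of $\Gamma$-modules $H_j \cong V_j \ot \ell^2(\Gamma)$, $j = 1,2$, under which every $g \in \Lambda$ acts as $\gamma_j(g) \ot u_{\delta(g)}$.
\end{theorem}

We first record how the projections $p(\Sigma)$ depend on $\Sigma$.

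\begin{lemma}\label{lem.projections}
Let $K$ be a $(\Lambda,G)$-module and $\Sigma,\Sigma' \subg G$.
\begin{enumerate}
\item If $\Sigma$ is amenable, then $p(\Sigma) = 0$.
\item If $K'$ is a $(\Lambda,G')$-module, then $p(\Sigma \times G') = p(\Sigma) \ot 1$ on $K \ot K'$.
\item $p(\Sigma) \, p(\Sigma') = p(\Sigma \cap \Sigma')$.
\end{enumerate}
\end{lemma}

\begin{proof}
1.\ The algebra $B(K)^\Sigma$ is injective. By Remark \ref{rem.mean}, it has no invariant state.

2.\ If $x \in B(K)^\Sigma$ is an invariant projection of finite trace, so is $x \ot 1$. This proves $\geq$. Restricting invariant normal states to $B(K)^\Sigma \ot 1$ proves $\leq$.

3.\ Put $\Sigma_0 = \Sigma \cap \Sigma'$. Restricting invariant normal states from $B(K)^{\Sigma_0}$ to $B(K)^\Sigma$ and $B(K)^{\Sigma'}$, we get that $p(\Sigma_0)$ lies under both $p(\Sigma)$ and $p(\Sigma')$. It thus suffices to prove that $xy = x y \, p(\Sigma_0)$ whenever $x \in B(K)^\Sigma$ and $y \in B(K)^{\Sigma'}$ are invariant projections of finite trace.

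By \eqref{eq.trace}, the invariant operator $h = \sum_{s \in G/\Sigma} s \cdot x$ is $\Tr_G$-integrable. So the invariant projections $r_n = 1_{[0,n]}(h) \in B(K)^G$ increase to $1$. Since $\Sigma'/\Sigma_0$ injects into $G/\Sigma$, we have
$$\sum_{s \in \Sigma'/\Sigma_0} s \cdot (y r_n x r_n y) \leq y r_n h r_n y \leq n y \; .$$
By \eqref{eq.trace}, the invariant operator $y r_n x r_n y$ has finite $\Tr_{\Sigma_0}$. Hence $x r_n y = x r_n y \, p(\Sigma_0)$, and we let $n \to \infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.diagonal}]
Put $H = H_1 \oplus H_2$ and consider $p = p(G_e)$ and $z$ on $H \ot H$. Both commute with the tensor flip. In particular, $z = 1$ on $H_1 \ot H_2$ and on $H_2 \ot H_1$, and $p \neq 0$. For $i \neq j$, the group $G_i \cap G_j$ is isomorphic to the centralizer of $ij^{-1}$, which is amenable. By Lemma \ref{lem.projections}, the projections $p(G_i) = (i,e) \cdot p$ are mutually orthogonal, so that their sum is $z$.

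We use leg numbering on $H \ot H \ot H$. By Lemma \ref{lem.projections}, $p_{ab}$ is the projection associated with the subgroup $\{s \in \Gamma^3 \mid s_a = s_b\}$. Any two of these three subgroups intersect in the diagonal of $\Gamma^3$. By the same lemma,
\begin{equation}\label{eq.three}
p_{12} \, p_{13} = p_{13} \, p_{12} \quad\text{and}\quad p_{12} \, p_{23} = p_{13} \, p_{23} \; .
\end{equation}

For a unit vector $\eta \in H$ with vector state $\omega_\eta$, define the positive operator $S_\eta = (\id \ot \omega_\eta)(p) = (\omega_\eta \ot \id)(p)$. By the first identity in \eqref{eq.three}, these operators commute. They are of trace class by \eqref{eq.trace}, because $\sum_{i \in \Gamma} i \cdot S_\eta = (\id \ot \omega_\eta)(z) \leq 1$. We can therefore fix a unit vector $\eta$ that is an eigenvector of all $S_\xi$, with at least one nonzero eigenvalue. By polarization, $p$ preserves $H \ot \eta$ and is nonzero on it. So $f = S_\eta$ is a nonzero projection, necessarily of finite rank, and $p(\xi \ot \eta) = f\xi \ot \eta$ for all $\xi \in H$. Restricting the second identity in \eqref{eq.three} to $H \ot H \ot \eta$, we obtain
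\begin{equation}\label{eq.atom}
p \, (1 \ot f) = f \ot f \; .
\end{equation}

Write $f_i = i \cdot f$ for $i \in \Gamma$. Conjugating \eqref{eq.atom} by $(i,e)$ gives $p(G_i)(1 \ot f) = f_i \ot f$. So the $f_i$ are mutually orthogonal and $z(1 \ot f) = (\sum_i f_i) \ot f$. Since $p$ preserves $H_1 \ot H$ and $H_2 \ot H$, the projection $f$ preserves $H_1$ and $H_2$. If $f H_2 \neq 0$, the equality $z = 1$ on $H_1 \ot H_2$ gives $\sum_i f_i = 1$ on $H_1$, and in particular $f H_1 \neq 0$. The same holds with $H_1$ and $H_2$ exchanged. As $f \neq 0$, we conclude that $\sum_i f_i = 1$ on $H$.

Conjugating \eqref{eq.atom} by $(i,i)$ and summing, we get $p = \sum_i f_i \ot f_i$. Thus the $f_i$ are the minimal projections of the von Neumann algebra generated by the $S_\xi$. Since $g \cdot S_\xi = S_{g \xi}$ for $g \in \Lambda$, they are permuted by $\Lambda$. The group $\Gamma$ permutes them freely and transitively. So the stabilizer of $f$ in $\Lambda \times \Gamma$ is the graph of a homomorphism $\delta : \Lambda \to \Gamma$. Let $\gamma_j(g)$ be the restriction of $(g,\delta(g))$ to $V_j = f H_j$. The unitary $V_j \ot \ell^2(\Gamma) \to H_j : \xi \ot 1_{\{s\}} \mapsto s^{-1} \xi$ has the required properties.
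\end{proof}

\section{Commuting subfactors of Bernoulli crossed products}\label{sec.commuting}

In this section, $\Lambda$, $\Gamma$ and $\al$ are as in Theorem \ref{thm.B}. We write $G = \Gamma \times \Gamma$, $A = A_0^\Gamma$ and $M = A \rtimes G$. Since $\Gamma$ is icc and $G$ has no finite orbit on $\Gamma$, both $L(G)$ and $M$ are II$_1$ factors.

Given $(\Lambda,\Gamma)$-modules $H$ and $H'$, we let $(s,s') \in G$ act on $H \ot H'$ by $s \ot s'$. We obtain a $(\Lambda \times \Lambda,G)$-module by letting $(g,h)$ act as $g \ot h$, and another one by letting it act as $h \ot g$. We call these the \emph{straight} and the \emph{flipped} tensor product.

\begin{proposition}\label{prop.location}
Every embedding $\theta : L(\Lambda \times \Lambda) \to M^t$ can be unitarily conjugated into $L(G)^t$. The resulting $(\Lambda \times \Lambda,G)$-module is a direct sum of straight and flipped tensor products.
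\end{proposition}

We start by stating the two results that we quote. Let $M_0$ be a tracial von Neumann algebra and $q \in M_n(\C) \ot M_0$ a nonzero projection. For an algebra $X \supseteq M_0$, or an $M_0$-bimodule $X$, write $X^q = q (M_n(\C) \ot X) q$. Given von Neumann subalgebras $P \subseteq M_0^q$ and $D \subseteq M_0$, Popa's intertwining theorem \cite[Theorem 2.1]{Pop03} says that the following conditions, denoted $P \prec D$, are equivalent.
\begin{itemize}
\item There is a nonzero $P$-$D$-subbimodule of $q(\C^n \ot L^2(M_0))$ of finite right dimension.
\item There is a $P$-central normal state on $\langle M_0,e_D \rangle^q$.
\item There are a normal unital $*$-homomorphism $\phi : P \to D^{q'}$, for some $q'$, and a nonzero partial isometry $v = q v q'$, with entries in $M_0$, such that $x v = v \phi(x)$ for all $x \in P$.
\end{itemize}

The second result is Ozawa's relative solidity \cite{Oza03,OP03,Oza04}. For group algebras, see \cite[Theorem 15.1.5 and Lemma 15.3.3]{BO08}. For an amenable base algebra, which can also absorb $M_n(\C)$, see \cite[Theorem 3.2]{CS11} and \cite[Theorem 5.3.3]{Iso12}.

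\begin{theorem}\label{thm.solid}
Let $\Gamma$ be in class $(\cS)$. Let $P$ and $Q$ be commuting von Neumann subalgebras of $M_0^q$ with separable predual, and assume that $Q$ is nonamenable.
\begin{enumerate}
\item If $M_0 = D \rtimes \Gamma$ for a trace preserving action on an amenable $(D,\tau)$, then $P \prec D$.
\item If $M_0 = L(\Gamma \times \Gamma)$, then $P \prec L(\Gamma \times \{e\})$ or $P \prec L(\{e\} \times \Gamma)$.
\end{enumerate}
\end{theorem}

No separability assumption on $D$ is needed, because $P$ and $Q$ only involve a separable $\Gamma$-invariant subalgebra of $D$.

For a finite set $F \subset \Gamma$, denote by $G_F \subg G$ its setwise stabilizer. If $|F| = 1$, then $G_F \cong \Gamma$. If $|F| \geq 2$, then $G_F$ is amenable, since a finite index subgroup of $G_F$ lies in some $G_i \cap G_j$ with $i \neq j$.

Take trace preserving actions of $G$ on an amenable $(D,\tau)$ and of $\Gamma$ on $(C_0,\tau)$. Let $G$ act on $C = C_0^\Gamma$ as in \eqref{eq.factor} and consider
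$$M_0 = D \rtimes G \subseteq M_1 = (C \ovt D) \rtimes G \; .$$
Let $C_F$ be the linear span of the tensors $\prod_{i \in F} \pi_i(c_i)$ with $\tau(c_i) = 0$ for all $i \in F$. The spaces $C_F M_0$ are mutually orthogonal and $u_s C_F M_0 = C_{s \cdot F} M_0$. So, as $M_0$-bimodules,
\begin{equation}\label{eq.decomposition}
L^2(M_1) \ominus L^2(M_0) = \bigoplus_F \cH_F \; , \quad \cH_F = \bigoplus_{F' \in G \cdot F} \overline{C_{F'} M_0} \; \cong \; L^2(M_0) \ot_{D \rtimes G_F} \overline{C_F M_0} \; ,
\end{equation}
where $F$ runs through representatives of the $G$-orbits of nonempty finite sets. In particular, \emph{the left action of $M_0$ on $\cH_F$ extends to a normal action of $\langle M_0, e_{D \rtimes G_F} \rangle$ that commutes with the right action of $M_0$}. We denote by $\cH_{\geq 2}$ the sum of the $\cH_F$ with $|F| \geq 2$.

\begin{lemma}\label{lem.gap}
Let $P \subseteq M_0^q$ be the image of an embedding of $L(\Lambda \times \Lambda)$. Then $P' \cap M_1^q \subseteq M_0^q$. Moreover, for each of the two copies of $\Lambda$, the conjugation action on $\cH_{\geq 2}^q$ has no almost invariant unit vectors.
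\end{lemma}

\begin{proof}
A $P$-central unit vector in $\cH_F^q$ defines a $P$-central normal state on $\langle M_0,e_{D \rtimes G_F}\rangle^q$. The factor $P$ then embeds into some $(D \rtimes G_F)^{q'}$. When $|F| \geq 2$, this is impossible because $D \rtimes G_F$ is amenable. When $|F| = 1$, Theorem \ref{thm.solid} gives $L(\Lambda) \prec D$, which is impossible because $D$ is amenable. The first statement now follows from \eqref{eq.decomposition}.

Almost invariant unit vectors in $\cH_{\geq 2}^q$ would give, in the limit, a $\Lambda$-invariant state on the injective algebra $\prod_{|F| \geq 2} \langle M_0,e_{D \rtimes G_F}\rangle^q$. This contradicts Remark \ref{rem.mean}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.location}]
Realize $M^t = M^q$ with $q \in M_n(\C) \ot L(G)$. Let $P$ be the image of $\theta$ and write $v_g = \theta(u_{(g,e)})$, $w_h = \theta(u_{(e,h)})$. Take $D = A$ and $C_0 = L^\infty[0,1] \ovt A_0$, with the action $\id \ot \al$. Then $M_0 = M$, while $M_1$ equals
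$$\Mtil = \bigl(L^\infty[0,1] \ovt A_0 \ovt A_0\bigr)^\Gamma \rtimes G \; .$$
For a Borel set $U \subseteq [0,1]$, let $\sigma_U$ be the automorphism of $\Mtil$ that is the identity on $L(G)$ and that, in every coordinate, exchanges the two copies of $A_0$ over $U$.

Let $r$ be the measure of $U$. When $a \in A_0$ has trace zero, the conditional expectation of $\sigma_U(\pi_i(a))$ onto $M$ is $(1-r)\pi_i(a)$. Decompose $x \in M^q$ as $x = \sum_m x_m$, where the entries of $x_m$ lie in the closed span of the $A_F L(G)$ with $|F| = m$. Let $\Pi$ be the projection onto $\cH^q_{\geq 2}$. Expanding the tensor products gives
\begin{equation}\label{eq.length}
\|\sigma_U(x) - x\|_2^2 = 2 \sum_m \bigl(1 - (1-r)^m\bigr) \|x_m\|_2^2 \; , \qquad \|\Pi \sigma_U(x)\|_2^2 = \sum_m c_m(r) \|x_m\|_2^2 \; .
\end{equation}
Here $c_m(r)$ is the probability of at least two successes in $m$ independent trials, each with success probability $1-(1-r)^2$.

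Since $\sigma_U(v_g)$ commutes with $\sigma_U(w_h)$, Lemma \ref{lem.gap} provides a finite set $S \subset \Lambda$ and a constant $\kappa$ such that
$$\|\Pi \sigma_U(v_g)\|_2 \leq \kappa \max_{h \in S} \|[w_h,\sigma_U(v_g)]\|_2 \leq 2 \kappa \max_{h \in S} \|\sigma_U(w_h) - w_h\|_2$$
for all $g$ and $U$. Given $\eps > 0$, choose $r > 0$ for which the right hand side is at most $\eps$. Then choose $m_0$ such that $c_m(r) \geq 1/2$ for all $m \geq m_0$. It follows that $\sum_{m \geq m_0} \|(v_g)_m\|_2^2 \leq 2 \eps^2$ for all $g \in \Lambda$. By the first formula in \eqref{eq.length}, $\sigma_U \to \id$ uniformly on the $v_g$ as the measure of $U$ tends to zero. By symmetry, the same holds on the $w_h$, and hence on the group of unitaries $u = v_g w_h$.

Take $U = [0,2^{-k})$ with $k$ large. The element $V$ of minimal $\|\cdot\|_2$ in the closed convex hull of the $u \sigma_U(u)^*$ is then a nonzero element of $\Mtil^q$ satisfying
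\begin{equation}\label{eq.intertwiner}
x V = V \sigma_U(x) \quad\text{for all $x \in P$.}
\end{equation}
We now double $U$. Put $U' = U + 2^{-k}$. Translation modulo $1$ gives an automorphism $T$ of $\Mtil$ that is the identity on $M$ and satisfies $T \sigma_U = \sigma_{U'} T$. By Lemma \ref{lem.gap}, $VV^* \in M^q$. So $T(V) T(V)^* = V V^*$, and therefore $V^* T(V) \neq 0$. Since $\sigma_U^2 = \id$ and $\sigma_U \sigma_{U'} = \sigma_{U \cup U'}$, the nonzero element $\sigma_U(V^* T(V))$ satisfies \eqref{eq.intertwiner} for $U \cup U'$. After $k$ steps, we have a nonzero solution $V$ of \eqref{eq.intertwiner} for $U = [0,1)$.

For this $U$, we have $\sigma_U(M) \subseteq C \rtimes G$. Since $L^2(\Mtil) \cong L^2(M) \ot_{L(G)} L^2(C \rtimes G)$, the vector $V$ defines a nonzero $P$-central normal positive functional on $\langle M,e_{L(G)} \rangle^q$. Thus $P \prec L(G)$. Take $\phi$ and $v$ as in the intertwining theorem. By Lemma \ref{lem.gap}, now with $D = \C$ and $C_0 = A_0$, the projection $v^* v \in \phi(P)' \cap M^{q'}$ belongs to $L(G)^{q'}$. So $v^* P v \subseteq L(G)^{q'}$, while $vv^*$ commutes with $P$. The same argument applies to $P q_0$ for every nonzero projection $q_0 \in P' \cap M^q$. By maximality, there are such partial isometries $v_j$ with $\sum_j v_j v_j^* = q$. Because $L(G)$ is a factor, we may also arrange that $\sum_j v_j^* v_j = q$. The unitary $\sum_j v_j^*$ then conjugates $P$ into $L(G)^q$.

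For the second statement, it suffices to find a nonzero straight or flipped tensor product inside every nonzero $(\Lambda \times \Lambda,G)$-module $K$. By Theorem \ref{thm.solid}, $L(\Lambda \times \{e\})$ intertwines into $L(\Gamma \times \{e\})$ or into $L(\{e\} \times \Gamma)$. In the first case, $K$ contains a nonzero $(\Lambda,\Gamma)$-module $H$ for the first copies of $\Lambda$ and $\Gamma$. By Theorem \ref{thm.solid} with $D = \C$, the algebra $B(H)^{\Lambda \times \Gamma}$ has a minimal projection. So we may take $H$ irreducible. The $H$-isotypic subspace of $K$ has the form $H \ot H'$, where the second copies of $\Lambda$ and $\Gamma$ act on $H'$. Since $\dim_\Gamma H \cdot \dim_\Gamma H' \leq \dim_G K$, also $H'$ is a $(\Lambda,\Gamma)$-module, and we have found a straight tensor product. In the second case, the same reasoning gives a flipped one.
\end{proof}

\section{Embeddings of Bernoulli crossed products: proof of Theorems \ref{thm.A} and \ref{thm.B}}\label{sec.proof}

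\begin{proof}[Proof of Theorem \ref{thm.B}]
We keep the notation of Section \ref{sec.commuting} and write $B = B_0^\Lambda$, $N = M(\Lambda,\be)$ and $\Lambda_0 = \Ker \be$.

If $\Lambda_1$ is admissible of index $m$, the maps $\pi_k(b) \mapsto \pi_{\delta(k)}(\psi(b))$ and $u_{(g,h)} \mapsto u_{(\delta(g),\delta(h))}$ define an embedding of $N_1 = B \rtimes (\Lambda_1 \times \Lambda)$ into $M$. Since $L^2(N)$ is a free right $N_1$-module of rank $m$, we get $N \emb M^m$. Taking direct sums proves one implication.

Conversely, let $\theta : N \to M^t$ be an embedding. By Proposition \ref{prop.location}, we may assume that $M^t = M^q$ with $q \in M_n(\C) \ot L(G)$, and that $\theta$ maps $L(\Lambda \times \Lambda)$ into $L(G)^q = B(K)^G$, where $K = \bigoplus_j H_j \ot H_j'$ is a direct sum of nonzero straight and flipped tensor products.

The group $\Lambda_0$ is nonamenable. This needs an argument only under the second alternative of the theorem. In that case, all amplifications of $L(\Gamma)$ are strongly solid, by \cite{CS11} and \cite[Proposition 5.2]{Hou09}: the normalizer of a diffuse amenable subalgebra generates an amenable algebra. Now $L(\Lambda)$ embeds into the amplification $B(H_j)^\Gamma$, and the normal subgroup $\Lambda_0$ is infinite because $\Lambda$ is icc. So $\Lambda_0$ cannot be amenable.

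\medskip\noindent
{\bf Step 1.} \emph{The conditional expectation $E : M^q \to L(G)^q$ satisfies}
\begin{equation}\label{eq.scalar}
E(\theta(\pi_e(b))) = \tau(b) 1 \quad\text{\emph{for all $b \in B_0$.}}
\end{equation}
Assume that $\tau(b) = 0$ and let $\xi$ be the $(j,l)$ block of $E(\theta(\pi_e(b))) \in B(K)^G$. Let $\cL$ and $\cL'$ be the $\|\cdot\|_2$-completions of the spaces of $\Gamma$-equivariant operators $H_l \to H_j$ and $H_l' \to H_j'$. Denote by $\rho$ and $\rho'$ the conjugation actions of $\Lambda$ on them. Since $\pi_e(b)$ commutes with $u_{(g,g)}$ for $g \in \Lambda_0$, the vector $\xi \in \cL \ot \cL'$ is fixed by $\rho(g) \ot \rho'(g)$ for $g \in \Lambda_0$. Viewing $\xi$ as a Hilbert--Schmidt operator, the compact operator $\xi \xi^*$ thus commutes with $\rho(\Lambda_0)$. Hence $\{(\rho(g) \ot 1)\xi \mid g \in \Lambda_0\}$ is relatively compact.

Put $\iota_j(g) = (g,e)$ if the $j$'th summand is straight and $\iota_j(g) = (e,g)$ if it is flipped. Then $(\rho(g) \ot 1)\xi$ is the $(j,l)$ block of $E(\theta(b_g))$, where
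$$b_g = u_{\iota_j(g)} \, \pi_e(b) \, u_{\iota_l(g)}^* \in \pi_{g^{\pm 1}}(B_0 \ominus \C 1) \, L(\Lambda \times \Lambda) \; ,$$
with a sign that depends only on $j$. The $b_g$ are mutually orthogonal. So $(\rho(g) \ot 1)\xi \to 0$ weakly as $g \to \infty$ in $\Lambda_0$. By compactness, the convergence holds in norm, and $\xi = 0$.

\medskip\noindent
{\bf Step 2.} \emph{View $K$ as a $(\Lambda,G)$-module through the diagonal of $\Lambda \times \Lambda$. Then $z = 1$.}

Take a nonzero $b \in B_0$ with $\tau(b) = 0$ and put $x = \theta(\pi_e(b))$. We use \eqref{eq.decomposition} with $D = \C$ and $C_0 = A_0$. By Step 1, $x$ is the sum of its components $x_F \in \cH_F^q$ with $F \neq \emptyset$. Each $x_F$ commutes with $\theta(u_{(g,g)})$ for $g \in \Lambda_0$. It thus defines an invariant normal positive functional on $\langle L(G),e_{L(G_F)} \rangle^q = B(K)^{G_F}$, so that $p(G_F) x_F = x_F$. We have $p(G_F) \leq z$ if $|F| = 1$, and $p(G_F) = 0$ if $|F| \geq 2$. Therefore $(1-z) x = 0$. Using Step 1 again,
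$$0 = (1-z) E(xx^*) = \tau(bb^*) \, (1-z) \; .$$

\medskip\noindent
{\bf Step 3.} \emph{Reduction to a single homomorphism $\delta$.}

By Step 2, Theorem \ref{thm.diagonal} applies to every $H_j \ot H_j'$. These summands thus have positive integer dimension over $G$, so that there are finitely many of them and $t \in \N$. We conjugate by a partial isometry with entries in $L(G)$, which preserves \eqref{eq.scalar}, and get $\theta : N \to M_t(\C) \ot M$ with
\begin{equation}\label{eq.grouplike}
\theta(u_{(g,h)}) = \bigoplus_{j \text{ straight}} \gamma_j(g,h) \ot u_{(\delta_j(g),\delta_j(h))} \;\; \oplus \bigoplus_{j \text{ flipped}} \gamma_j(g,h) \ot u_{(\delta_j(h),\delta_j(g))} \; .
\end{equation}
Here $\gamma = \bigoplus_j \gamma_j$ is a unitary representation of $\Lambda \times \Lambda$ on $\C^t$. The kernel of $\delta_j$ preserves a nonzero finite dimensional subspace of the $\Lambda$-module $H_j$. It is therefore finite, and hence trivial because $\Lambda$ is icc. Conjugating the summands by unitaries $u_{(s,s)}$, we may assume that any two of the $\delta_j$ are either equal or nonconjugate.

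Let $x \in \theta(\pi_e(B_0))$. Decompose its $(j,l)$ block along the orthogonal subspaces $\overline{A_F} \, u_s$, where $F \subset \Gamma$ is finite and $s = (s_1,s_2) \in G$. The norms of the components are square summable. Since $x$ commutes with $\theta(u_{(g,g)})$ for $g \in \Lambda_0$, these norms are constant on the orbits of the $\Lambda_0$-action
$$g \cdot (F,s_1,s_2) = \bigl(\delta_j(g) F \delta_j(g)^{-1} \, , \, \delta_j(g) s_1 \delta_l(g)^{-1} \, , \, \delta_j(g) s_2 \delta_l(g)^{-1} \bigr) \; .$$
So if the component at $(F,s)$ is nonzero, a finite index subgroup $\Lambda_2 \subg \Lambda_0$ fixes $s_1$, $s_2$ and every point of $F$. Nonamenable subgroups of $\Gamma$ have trivial centralizer, so that $F \subseteq \{e\}$. Also, $\delta' = \Ad s_1 \circ \delta_l$ agrees with $\delta_j$ on $\Lambda_2$. For every $k \in \Lambda$, the element $\delta'(k)^{-1} \delta_j(k)$ then centralizes the nonamenable group $\delta_j(\Lambda_2 \cap k^{-1} \Lambda_2 k)$. Thus $\delta' = \delta_j$. It follows that $\delta_j = \delta_l$, and then that $s_1 = s_2 = e$.

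We have shown that $\theta \circ \pi_e = (\id \ot \pi_e) \circ \Psi$ for an embedding $\Psi : B_0 \to M_t(\C) \ot A_0$ whose $(j,l)$ blocks vanish when $\delta_j \neq \delta_l$. Since $N$ is generated by $\pi_e(B_0)$ and $L(\Lambda \times \Lambda)$, the embedding $\theta$ splits as a direct sum according to the value of $\delta_j$. We may treat the summands separately and assume that all $\delta_j$ equal the same $\delta$.

\medskip\noindent
{\bf Step 4.} \emph{Reduction to summands that are all straight or all flipped.}

Write $U_k = \theta(u_{(k,e)})$ and $\gamma(k) = \gamma(k,e)$. There is a sequence $k_n \in \Lambda$ with
\begin{equation}\label{eq.recurrence}
k_n^2 \neq e \quad\text{and}\quad \gamma(k_n) \to 1 \; .
\end{equation}
Indeed, given $\eps > 0$, finitely many translates of $W = \{k \in \Lambda \mid \|\gamma(k) - 1\| < \eps\}$ cover $\Lambda$. So $W$ generates a finite index subgroup and contains noncommuting elements $g,h$. At least one $k \in \{g,h,gh\}$ has $k^2 \neq e$, and $\|\gamma(k) - 1\| < 2\eps$.

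Let $q_+,q_- \in M_t(\C)$ be the projections onto the straight and the flipped part of \eqref{eq.grouplike}. Take $x \in \theta(\pi_e(B_0))$ and put $y = q_+ x q_-$. Let $k^2 \neq e$ and $s = (\delta(k),\delta(k)^{-1})$, so that $e$, $s$ and $s^{-1}$ are distinct. The Fourier expansion of $U_k x U_k^*$ over $M_t(\C) \ot A$ is supported on these three elements, and its term at $s$ is $U_k y U_k^*$. Since $U_k x U_k^* \in \theta(\pi_k(B_0))$ commutes with $x^* \in M_t(\C) \ot A$, so does this term. Multiplying the commutation relation on the right by $q_+$ gives $U_k y U_k^* \, y^* = 0$. Hence
$$(U_k \, y^* y \, U_k^*) \, (y^* y) = 0 \; .$$
The two factors lie in $M_t(\C) \ot \pi_{\delta(k)^{-1}}(A_0)$ and $M_t(\C) \ot \pi_e(A_0)$. Applying $\id \ot \tau$, we get $\gamma(k) c \gamma(k)^* c = 0$, where $c = (\id \ot \tau)(y^* y)$. By \eqref{eq.recurrence}, $c^2 = 0$ and thus $y = 0$. So $q_+$ commutes with $\theta(N)$, and we may assume that $q_+ = 1$ or $q_- = 1$.

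\medskip\noindent
{\bf Step 5.} \emph{End of the proof.}

Consider the self-adjoint set of matrices $\mathcal{D} = \{(\id \ot \omega)\Psi(b) \mid b \in B_0, \omega \in (A_0)_*\}$. For $k \neq e$, the commuting algebras $\theta(\pi_e(B_0))$ and $U_k \theta(\pi_e(B_0)) U_k^*$ lie in $M_t(\C) \ot \pi_e(A_0)$ and $M_t(\C) \ot \pi_{\delta(k)^{\pm 1}}(A_0)$. Slicing in these two distinct coordinates, we find that $\mathcal{D}$ commutes with $\gamma(k) \mathcal{D} \gamma(k)^*$. By \eqref{eq.recurrence}, $\mathcal{D}$ is commutative. In a suitable orthonormal basis of $\C^t$, we thus have
$$\Psi = \diag(\psi_1,\ldots,\psi_t) \; ,$$
where the $\psi_j : B_0 \to A_0$ are normal unital $*$-homomorphisms. By \eqref{eq.scalar}, they are trace preserving.

Let $\Lambda$ act on the set of trace preserving embeddings $B_0 \to A_0$ by $g \cdot \psi = \al_{\delta(g)} \circ \psi \circ \be_g^{-1}$. Applying $\theta$ to $u_{(g,g)} \pi_e(b) u_{(g,g)}^* = \pi_e(\be_g(b))$, we see that the scalar unitary matrix $\gamma(g,g)$ conjugates $\diag(g \cdot \psi_1,\ldots,g \cdot \psi_t)$ onto $\diag(\psi_1,\ldots,\psi_t)$. Its $(j,l)$ entry therefore vanishes unless $\psi_j = g \cdot \psi_l$, so that both lists agree up to a permutation. Counted with multiplicity, $\psi_1,\ldots,\psi_t$ is thus a union of finite $\Lambda$-orbits. The size of each orbit is the index of a stabilizer, and these stabilizers are admissible by definition. So $t$ has the required form.
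\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.A}]
Nonabelian free groups are nonamenable, icc and in class ($\cS$), and their nontrivial elements have cyclic centralizers. So $1 \Rightarrow 3$ is Theorem \ref{thm.B} for trivial actions, where $\Ker \be = \F_{n_0}$ is nonamenable. If 3 holds, then $\F_{n_0}$ itself is admissible, because $\F_{n_0}$ embeds into $\F_{n_1}$. This gives $3 \Rightarrow 2$, and $2 \Rightarrow 1$ is trivial.
\end{proof}

\end{document}
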